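# From the Golden Rule to the Lyapunov Exponent: Entanglement Generation between Two Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two quantized hyperbolic maps, in general nonlinear, whose interaction vanishes in the classical limit, and we answer three questions. (i) Is their entanglement generated at a well-defined rate? (ii) Does that rate lock onto a Lyapunov exponent above a threshold coupling? (iii) Do the purity and the von Neumann entropy give the same rate? Starting from the exact unitary dynamics, we prove that every Rényi entropy of order $\alpha\ge1$ grows linearly on Ehrenfest time scales. This holds at every coupling and for each individual pair of initial wavepackets. The Lyapunov plateau predicted by Jacquod and Petitjean is not exact: outside a discrete set of couplings, the rate lies strictly below both Lyapunov exponents. Lyapunov generation of entanglement does hold as a limit. For almost every smooth interaction potential, the von Neumann rate tends at strong coupling to the smaller Lyapunov exponent, and each Rényi rate tends to the smaller generalized exponent. At weak coupling the purity obeys the golden rule, while the von Neumann rate exceeds it by a diverging logarithm.

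## I. Introduction

### A. Preamble

Two particles can become strongly entangled while exerting no classically noticeable force on each other. It is enough that their interaction changes the action along a pair of orbits by an amount of order $\hbar$. The interaction then supplies relative phases, and chaos supplies an exponentially growing number of orbits to carry them. Either supply can limit the growth of entanglement.

Jacquod and Petitjean [1–3] expressed this competition in a formula for the purity of the reduced density matrix,

$$
\mathcal P(t)\simeq \exp[-\min(\lambda_1,\lambda_2,2\Gamma)\,t]+N_1^{-1}+N_2^{-1}. \tag{1.1}
$$

Here $\lambda_i$ are the Lyapunov exponents, $N_i$ are the Hilbert space dimensions, $\Gamma$ is the golden rule rate, and time is counted from an onset. Their derivation keeps selected pairings of trajectories and treats the accumulated phases as Gaussian variables. The outcome is a rate that equals the smaller Lyapunov exponent as soon as $2\Gamma$ exceeds it. Our question is:

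*What is the rate of entanglement generation when these approximations are not made?*

### B. Earlier work, and the scope of this article

The connection between entropy production and Lyapunov exponents was conjectured by Zurek and Paz [4]. Miller and Sarkar [5] observed it numerically for two coupled tops. Perturbation theory instead gives a coupling-dependent rate [6,7], and Eq. (1.1) was proposed to reconcile the two findings. Random matrix theories [8,9] go beyond short-time perturbation theory, but contain no Lyapunov exponent. A recent survey is Ref. [10].

Growth at a sum of Lyapunov exponents has been established for quadratic Hamiltonians [11–13], and derived from Gaussian fluctuations around a classical orbit [14]. Those results concern subsystems that are coupled classically, and they do not include the folding of wavepackets. In the regime of Eq. (1.1), appreciable entanglement appears only after folding has begun. Related results for quantum maps [15,16] replace the second particle by a noise channel or by fresh measuring devices. We know of no earlier proof of a Lyapunov rate in the closed, classically uncoupled setting.

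We treat that setting for uniformly hyperbolic kicked maps. Mixed phase spaces and the long-time saturation are not covered.

### C. The model

Let $N$ be even and $\hbar=1/(2\pi N)$. Each particle has the $N$-dimensional Hilbert space of 1-periodic functions on $N^{-1}\mathbb Z$. One period of the evolution is

$$
\mathcal U=e^{i\kappa v(q_1-q_2)}\,U_1\otimes U_2,\qquad U_i=e^{iW_i(q)/\hbar}e^{-ip^2/2\hbar}. \tag{1.2}
$$

The potential $v$ is real, smooth, 1-periodic and of zero mean. The interaction energy is of order $\hbar\kappa$, with $\kappa>0$. Each $W_i$ is smooth with $W_i''>0$, and $W_i(q)-K_iq^2/2$ is 1-periodic for some positive integer $K_i$. The classical maps

$$
f_i(q,p)=\big(q+p,\;p+W_i'(q+p)\big)
$$

are then Anosov diffeomorphisms of the torus, preserving the area $m$. A quadratic $W_i$ gives a cat map.

The initial state is a normalized product of periodized wavepackets $\exp[-(q-\bar q_i)^2/2\nu_i^2+i\bar p_iq/\hbar]$, centered anywhere in the unit square. We fix $\eta\in(0,1/2)$ and allow widths $\sqrt\hbar\le\nu_i\le N^{-\eta}$. Entanglement is measured by

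$$
S_\alpha(t)=\frac{\ln \mathrm{Tr}\,\rho_1(t)^\alpha}{1-\alpha},\qquad 1\le\alpha<\infty,
$$

where $\rho_1$ is the reduced density matrix. Thus $S_1$ is the von Neumann entropy and $S_2=-\ln\mathcal P$.

We need three kinds of classical quantities. The first are the generalized exponents

$$
\lambda_i(\alpha)=\lim_{n\to\infty}\frac{1}{(1-\alpha)n}\ln\int\|Df_i^n\|^{1-\alpha}dm,\qquad \lambda_*(\alpha)=\min_i\lambda_i(\alpha). \tag{1.3}
$$

They extend continuously to $\lambda_i(1)=\lambda_i$. They decrease strictly with $\alpha$ unless all periodic orbits have the same exponent, as they do for cat maps [20,21].

The second is the golden rule rate,

$$
\Gamma=\kappa^2\sigma^2,\qquad \sigma^2=\sum_{j\in\mathbb Z}\iint V_0V_j\,dm\,dm,\qquad V_j(X,Y)=v\big(q(f_1^jX)-q(f_2^jY)\big).
$$

The third are time scales. For either particle, let $Q_t(x)\in\mathbb R$ be the unfolded position of $f^t(x,\bar p)$, and let $J_t=Q_t'$. The onset time $\tau_i$ is the first $t$ with $\nu_iJ_t(\bar q_i)\ge1$. With $\Lambda_i=\lim n^{-1}\ln\sup\|Df_i^n\|$, we set

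$$
\tau=\max_i\tau_i,\qquad T=\min_i\big[\tau_i+(1-\eta)\Lambda_i^{-1}\ln N\big].
$$

When the two onset times are close, $T-\tau$ is of order $\ln N$.

### D. Survey of the results

**Theorem.** *For each $\alpha\ge1$ there is a Lipschitz function $\gamma_\alpha(\kappa)$, depending only on $f_1$, $f_2$ and $v$, with the following properties.*

*(I) Linear growth. Uniformly in $t\le T$, in $0<\kappa\le\ln N$, and in the initial wavepackets,*

$$
S_\alpha(t)=\gamma_\alpha(\kappa)\,\max(t-\tau,0)+O(\ln\ln N). \tag{1.4}
$$

*(II) Weak coupling. As $\kappa\to0$,*

$$
\gamma_1=\Gamma\ln\kappa^{-2}+O(\kappa^2),\qquad \gamma_\alpha=\frac{\alpha}{\alpha-1}\,\Gamma+o(\kappa^2)\quad(\alpha>1). \tag{1.5}
$$

*(III) No Lyapunov plateau. One always has $\gamma_\alpha(\kappa)\le\lambda_*(\alpha)$. The inequality is strict outside a set of couplings that has finitely many points in each bounded interval.*

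*(IV) Strong coupling. Fix any admissible potential $v_0$ and any $a>0$. Let*

$$
v(q)=v_0(q)+a\sum_{k\ge1}e^{-\ln^2k}\,(\xi_k\cos2\pi kq+\xi_k'\sin2\pi kq), \tag{1.6}
$$

*with independent standard Gaussian coefficients. Almost surely $v$ is smooth and, for all $\alpha\ge1$,*

$$
\lim_{\kappa\to\infty}\gamma_\alpha(\kappa)=\lambda_*(\alpha). \tag{1.7}
$$

The potential in (IV) is drawn once and does not depend on time. No statement of the theorem is an ensemble average.

| Coupling | von Neumann rate $\gamma_1$ | Purity rate $\gamma_2$ | Where? |
|---|---|---|---|
| $\kappa\to0$ | $\Gamma\ln\kappa^{-2}$ | $2\Gamma$ | Sec. III |
| finite, nonexceptional | $<\min(\lambda_1,\lambda_2)$ | $<\lambda_*(2)$ | Sec. IV A |
| $\kappa\to\infty$, typical $v$ | $\min(\lambda_1,\lambda_2)$ | $\lambda_*(2)$ | Sec. IV B |

It was already expected that fluctuations of the stretching reduce the exponent seen in the purity [1,17], and Eq. (1.7) identifies the reduced exponent. The deficit in (III) is a separate effect, present even for cat maps.

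Consider, for example, two identical cat maps with exponent $\lambda$ and $\nu_i=\sqrt\hbar$. Between $\tau$ and $T$ the purity falls to $N^{-(1-\eta)\gamma_2/\lambda+o(1)}$. At fixed nonexceptional $\kappa$, this exceeds a Lyapunov decay by a power of $N$, and the same is true after averaging over the wavepacket centers. If instead $v$ is typical and $\kappa\to\infty$ with $\kappa\le\ln N$, every $S_\alpha$ reaches $(1-\eta-o(1))\ln N$. This is nearly its largest possible value.

### E. Outline

Section II reduces the problem to a classical kernel and proves (I). Section III treats weak coupling. Section IV proves (III) and (IV). Conclusions follow in Section V, and the semiclassical estimates are in the Appendix. The constants $c,C>0$ and $\theta\in(0,1)$ may depend on the model, on $\alpha$ and on $\eta$. They do not depend on $N$, $\kappa$ or time.

## II. Entanglement from classical orbits

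### A. The dephasing kernel

Define

$$
F_n(X,Y)=e^{i\kappa\Phi_n(X,Y)},\qquad \Phi_n=\sum_{j=1}^nV_j .
$$

For probability measures $\mu_1,\mu_2$, this is a unit vector in $L^2(\mu_1)\otimes L^2(\mu_2)$. Its Schmidt coefficients are the singular values of the integral operator with kernel $F_n$.

**Proposition 1.** *Under the conditions of (I), the Schmidt coefficients of the quantum state at time $t$ differ from those of $F_t$ by at most $N^{-1/2}(\ln N)^C$ in $\ell^2$. The measure $\mu_i$ is carried by the points $(x,\bar p_i)$ with*

$$
x\in I_i=[\bar q_i-\nu_i\ln N,\ \bar q_i+\nu_i\ln N].
$$

*It is a normalized Gaussian on $I_i$, centered at $\bar q_i$, with width between $\nu_i$ and $C\nu_i$.*

This is a two-particle counterpart, with an error bound, of Vaníček's dephasing representation [18]. It is proved in the Appendix.

### B. What we need from hyperbolic dynamics

Fix a fine Markov partition for each map. Orbits are coded by sequences of symbols, and $m[w]$ denotes the area of the cylinder of an admissible word $w$. We use the following standard facts [20,21].

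**(M1)** Points with the same symbols at times $-g,\dots,g$ are within $C\theta^g$ of each other.

**(M2)** On the cylinder of a word $w$ of length $n$, one has $m[w]\asymp\|Df^n\|^{-1}$. Also $m[ww']\asymp m[w]m[w']$ when $ww'$ is admissible, and any two symbols can be joined by a word of fixed length. In particular, the weights $m[w]$ have Rényi entropy $\lambda(\alpha)n+o(n)$.

**(M3)** If an event depends on the symbols up to some time, and another depends on those at least $g$ steps later, their joint probability factorizes up to a factor $1+O(\theta^g)$. Smooth observables of zero mean have exponentially decaying correlations, and their sums over $n$ steps are $O(\sqrt n)$ in every $L^p$ with $p<\infty$. This also applies to $f_1\times f_2$.

**(M4)** Let a probability measure $\mu$ be carried by an increasing graph $p(q)$ over an interval of length between 1 and 2. Suppose that the slope, the curvature and the logarithmic derivative of the density are bounded. Then $\mu(E)=m(E)[1+O(\theta^g)]$ for events $E$ depending on symbols at times $\ge g$.

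**(M5)** There is $\delta_0>0$ such that the orbits staying within $\delta_0$ of a given orbit during a time interval carry at most $C$ different words on that interval.

Fact (M4) is the Ruelle–Perron–Frobenius theorem, applied after sliding $\mu$ along stable leaves. Fact (M5) is Bowen's multiplicity bound. Two such words with the same first and last symbols can be given a common past and future. They then code the same point by expansivity, and must coincide.

To work with finite matrices, we replace each position $q(f_i^jX)$ by that of a fixed point with the same symbols at times $j-g,\dots,j+g$. The resulting kernel $F_n^{(g)}$ is a step function.

### C. How much can a phase entangle?

Let $\|\phi\|_\pi$ be the infimum of $\sum_k\|A_k\|_\infty\|B_k\|_\infty$ over the representations $\phi=\sum_kA_k(X)B_k(Y)$. The Fourier series of $v$ shows that $\|V_j\|_\pi\le C$. It also shows that changing the two position functions by at most $\delta$ changes $V_j$ by at most $C\delta$ in this norm.

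**Lemma 2.** *For a unimodular step kernel, the following hold.*

*(a) Multiplication by $e^{i\phi}$, with $\phi$ a real step function, changes $S_\alpha$ by at most $2\alpha\|\phi\|_\pi$.*

*(b) The change is at most $\ln R$ if $\phi$ depends on $X$ only through a partition with $R$ cells.*

*(c) If the kernel has $R$ cells, and their measures are changed by factors $1+O(\varepsilon)$ with $\varepsilon$ small, then $S_\alpha$ changes by $O(\varepsilon\ln(R/\varepsilon))$.*

Part (a) is a Rényi version of known bounds on entangling rates [22].

*Proof.* (a) Let $\alpha>1$, and let $p_k$ be the Schmidt weights of $e^{is\phi}\Psi$. In the Schmidt bases, a term $A\otimes B$ of $\phi$ contributes

$$
i\alpha\sum_{k,l}\sqrt{p_kp_l}\,(p_k^{\alpha-1}-p_l^{\alpha-1})A_{kl}B_{kl}
$$

to $d\,\mathrm{Tr}\rho^\alpha/ds$. For $p\ge p'>0$,

$$
\sqrt{pp'}\,(p^{\alpha-1}-p'^{\,\alpha-1})\le(\alpha-1)p^{\alpha-1}\sqrt{pp'}\ln(p/p')\le(\alpha-1)p^\alpha .
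$$

Every row sum and column sum of $|A_{kl}B_{kl}|$ is at most $\|A\|\|B\|$. The contribution is therefore bounded by $2\alpha(\alpha-1)\|A\|\|B\|\mathrm{Tr}\rho^\alpha$. Integrating over $s\in[0,1]$ gives (a), and $\alpha=1$ follows by continuity.

(b) Let $P_k$ project on the cells. The matrix $\bar\rho=\sum_kP_k\rho P_k$ is unchanged by the multiplication. It is an equal mixture of $R$ unitary conjugates of $\rho$, so that $S_\alpha(\rho)\le S_\alpha(\bar\rho)\le S_\alpha(\rho)+\ln R$. This holds both before and after the multiplication.

(c) The coefficient matrix is multiplied on both sides by diagonal matrices $1+O(\varepsilon)$. Its Schatten norms change by such a factor, which settles $\alpha>1$. For $\alpha=1$, use Fannes' inequality. ∎

### D. Existence of the rate

By (a), the entropies of $F_n^{(g)}$ converge as $g\to\infty$, with error $O(\kappa n\theta^g)$. Let $s_\alpha(n)$ be the limit when $\mu_1=\mu_2=m$. Put

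$$
\epsilon(n)=\min(1,\kappa)\,\ln[n(\kappa+\kappa^{-1})].
$$

Given $n$ and $n'$, take $g=\lceil C\ln[(n+n')(\kappa+\kappa^{-1})]\rceil$ with $C$ large. Truncation at depth $g$ then costs $O(\min(1,\kappa))$. We treat $F^{(g)}_{n+3g+n'}$ in two ways.

Any $3g$ consecutive kicks depend on $5g$ symbols. By (a) and (b), deleting them changes the entropy by $O(\epsilon(n+n'))$. If we delete the last $3g$ kicks, we obtain $s_\alpha(n+n')$.

If instead we delete the $3g$ kicks following time $n$, two groups remain, and their symbols are separated by a gap $g$. By (M3) and (c), we may replace their joint distribution by a product at a cost $O(\min(1,\kappa))$. The state is then a tensor product, whose entropies add. Hence

$$
|s_\alpha(n+n')-s_\alpha(n)-s_\alpha(n')|\le C\epsilon(n+n').
$$

The error is increasing and $\sum_n\epsilon(n)/n^2<\infty$. Under these conditions the theorem of de Bruijn and Erdős [23] gives the limit $\gamma_\alpha=\lim s_\alpha(n)/n$. Summing the differences of $s_\alpha(k)/k$ along $k=n,2n,4n,\dots$ gives

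$$
|s_\alpha(n)-\gamma_\alpha n|\le C\min(1,\kappa)\,\ln[n(\kappa+\kappa^{-1})]. \tag{2.1}
$$

It will be essential that this error grows only logarithmically with $\kappa$.

By (a), $\gamma_\alpha$ is Lipschitz in $\kappa$. The entropy of a density matrix is at most that of its diagonal, which here consists of the weights $m[w]$. Applying this to each particle and using (M2) gives $\gamma_\alpha\le\lambda_*(\alpha)$.

For $\alpha>1$, continuity of Schatten norms gives $e^{-(\alpha-1)s_\alpha(n)}=\|F_n\|_{2\alpha}^{2\alpha}$. In particular, the rate that replaces the minimum in Eq. (1.1) is

$$
\gamma_2=-\lim_{n\to\infty}\frac1n\ln\int e^{i\kappa[\Phi_n(X,Y)-\Phi_n(X',Y)-\Phi_n(X,Y')+\Phi_n(X',Y')]}\,dm^{\otimes4}. \tag{2.2}
$$

### E. Back to wavepackets

We now prove (I). First take $g=\lceil C\ln N\rceil$. Then $F_t^{(g)}$ is within $1/N$ of $F_t$ and has rank polynomial in $N$. By Proposition 1, its entropy for the measures $\mu_i$ is $S_\alpha(t)+o(1)$. For $\alpha=1$ this is Fannes' inequality. For $\alpha>1$ it holds because the $\ell^{2\alpha}$ norm of the quantum Schmidt coefficients is at least $N^{-1/2+1/(2\alpha)}$, which is much larger than the error.

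By (a), we can next lower the depth to $g=\lceil C\ln\ln N\rceil$ at a cost $O(1)$. Suppose $\tau=\tau_1$, and divide the kicks into three groups, some of which may be empty.

*Kicks with $j\le\tau-g$.* By Eq. (A3), the first particle is within $C\theta^g\ln N$ of its central orbit. Their total phase is therefore a function of $Y$ alone, plus a term of $\pi$-norm $O(1)$. They can be deleted at a cost $O(1)$.

*Kicks with $\tau-g<j\le\tau+3g$.* By (b), they can be deleted at a cost $O(g)$.

*The remaining kicks.* They depend on symbols at times after $\tau+2g$. By Eq. (A3), the image of each $\mu_i$ at time $\tau+g$ lies over an interval of length at least 1, and its density has bounded logarithmic derivative. Cutting that interval into pieces, we may use (M4) and (c) to replace $\mu_i$ by $m$ at a cost $O(1)$.

What remains has entropy $s_\alpha(t-\tau-3g)+O(1)$, or zero if no kick is left. Equation (2.1) and the bound $\gamma_\alpha\le\lambda_*(\alpha)$ now give Eq. (1.4).

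## III. Weak coupling: the golden rule and a logarithm

Take $n=\lceil\kappa^{-3/2}\rceil$ and $\varepsilon=\kappa^2n$. By Eq. (2.1), $\gamma_\alpha=s_\alpha(n)/n+o(\kappa^2)$. We compute with $F_n^{(g)}$ at depth $g=n$. It has rank at most $e^{Cn}$, and differs from $F_n$ by less than any power of $\kappa$.

Let $z_1\ge z_2\ge\dots$ be the singular values of the kernel $\Phi_n$. They satisfy

$$
\sum_kz_k^2=\sigma^2n+O(1),\qquad \sum_kz_k\le Cn,\qquad z_1\le C. \tag{3.1}
$$

The first relation follows from decay of correlations, and the second from $\|\Phi_n\|_\pi\le Cn$. For the third, expand $v$ in Fourier modes $\hat v_l$. For $l\neq0$, the Gram matrix of the functions $e^{2\pi ilq(f_i^jX)}$, $j=1,\dots,n$, has entries $O(l^2\theta^{|j-j'|})$ and hence norm $O(l^2)$. This gives $z_1\le C\sum_l l^2|\hat v_l|$.

Since $v$ has zero mean, the operator $\Phi_n$ and its adjoint annihilate constants. The singular values of the kernel $1+i\kappa\Phi_n$ are therefore $1,\kappa z_1,\kappa z_2,\dots$. By (M3), that kernel is within $O(\varepsilon)$ of $F_n$ in $L^2$. Singular values move in $\ell^2$ by no more than this distance. The Schmidt weights $p_0\ge p_1\ge\dots$ thus obey

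$$
\sum_{k\ge1}|p_k-\kappa^2z_k^2|=O(\varepsilon^{3/2}),\qquad 1-p_0=\sigma^2\varepsilon+o(\varepsilon). \tag{3.2}
$$

For $\alpha>1$ it follows that $\sum_kp_k^\alpha=p_0^\alpha+O(\varepsilon^\alpha)=1-\alpha\sigma^2\varepsilon+o(\varepsilon)$. This is the second formula in Eq. (1.5).

For $\alpha=1$ we must also control the tail. Truncate the Fourier series of $v$ at $|l|\le1/\kappa$, and the exponential series at degree 7. The resulting kernel has rank at most $R=\lceil\kappa^{-C}\rceil$. By (M3), its distance from $F_n$ is $O(\varepsilon^4)=O(\kappa^2)$. The weights beyond index $R$ therefore sum to $O(\kappa^4)$, and contribute $O(\kappa^4n)$ to the entropy. The same Fourier truncation shows that the $z_k$ beyond $R$ can be dropped from Eq. (3.1).

Fannes' estimate on the first $R$ weights, together with Eq. (3.2), gives

$$
s_1(n)=-\sum_{k=1}^R\kappa^2z_k^2\ln(\kappa^2z_k^2)+O(\varepsilon).
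$$

Since $|z^2\ln z^2|\le Cz$ for bounded $z$, Eq. (3.1) turns this into $s_1(n)=n\Gamma\ln\kappa^{-2}+O(\kappa^2n)$. This proves (II).

## IV. Is the Lyapunov rate ever reached?

### A. Finite coupling: the coherence of short detours

Two orbits of one particle may separate for a few steps and then rejoin. The second particle has only a bounded phase with which to distinguish them. Such a detour can occur at any time, and we now show that the surviving coherence lowers the rate itself.

Fix two distinct admissible words $u,u'$ of the first map, with the same length $\ell$ and the same first and last symbols. Take $n=B\ell$ and $g=\lceil\sqrt n\rceil$. In the basis of words, the reduced state of $F_n^{(g)}$ is $\rho=D^{1/2}\mathcal CD^{1/2}$, where

$$
D=\mathrm{diag}(m[w]),\qquad \mathcal C_{ww'}=\int e^{i\kappa[\Phi(w,Y)-\Phi(w',Y)]}\,dm(Y),
$$

and $\Phi$ is the truncated phase. Introduce $\tilde D=D^\alpha/\mathrm{Tr}D^\alpha$ and the density matrix $\tilde\rho=\tilde D^{1/2}\mathcal C\tilde D^{1/2}$, whose diagonal is $\tilde D$. For $\alpha>1$, substitution gives

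$$
S_\alpha(D)-S_\alpha(\rho)=\frac{1}{\alpha-1}\ln\mathrm{Tr}\Big(\tilde D^{\frac{1-\alpha}{2\alpha}}\tilde\rho\,\tilde D^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha .
$$

The right-hand side is the sandwiched Rényi divergence of $\tilde\rho$ from $\tilde D$. It is nondecreasing in its order and tends to the relative entropy at order 1 [24]. Hence, for all $\alpha\ge1$,

$$
S_\alpha(D)-S_\alpha(\rho)\ge S_1(\tilde D)-S_1(\tilde\rho). \tag{4.1}
$$

Regard words as basis states of a chain with one site per symbol. Divide the chain into $B$ blocks of length $\ell$ and two end pieces, with reduced states $\tilde\rho_b$. The quantity $\sum_bS_1(\tilde\rho_b)-S_1(\tilde\rho)$ is a relative entropy, so it cannot increase when all pieces are dephased in the symbol basis. This is the superadditivity of coherence [25]. Combined with Pinsker's inequality, it gives

$$
S_1(\tilde D)-S_1(\tilde\rho)\ge\sum_{b=1}^B\big[S_1(\mathrm{diag}\,\tilde\rho_b)-S_1(\tilde\rho_b)\big]\ge2\sum_{b=1}^B|\tilde\rho_b(u,u')|^2. \tag{4.2}
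$$

Let $w$ run over the words containing $u$ in block $b$, and let $w'$ be $w$ with that block replaced by $u'$. Then

$$
\tilde\rho_b(u,u')=\sum_w(\tilde D_w\tilde D_{w'})^{1/2}\int e^{i\kappa[\Phi(w,Y)-\Phi(w',Y)]}dm(Y)=\int e^{i\kappa s}\,d\omega_{n,b}(s).
$$

The positive measure $\omega_{n,b}$ so defined does not depend on $\kappa$. It has two properties, uniformly in $n$ and $b$.

First, it is supported in a fixed interval $[-C,C]$. By (M1), a kick at distance $d$ from the block contributes only $O(\theta^d)$ to the phase difference.

Second, its mass lies in $[c,1]$. The upper bound is the Cauchy–Schwarz inequality. For the lower bound, (M2) gives $\tilde D_{w'}\asymp\tilde D_w$. Moreover, any word can be made to contain $u$ in block $b$ by changing a bounded number of symbols. This operation is boundedly many-to-one and changes weights by bounded factors.

A subsequence of $B^{-1}\sum_b\omega_{n,b}$ therefore converges weakly to a nonzero positive measure $\omega$ of compact support. Divide Eqs. (4.1) and (4.2) by $n$, use convexity of the square, and pass to the limit. For every $\kappa$ we obtain

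$$
\lambda_1(\alpha)-\gamma_\alpha(\kappa)\ge\frac2\ell\Big|\int e^{i\kappa s}\,d\omega(s)\Big|^2. \tag{4.3}
$$

The integral is an entire function of $\kappa$ that is nonzero at the origin. It has finitely many zeros in each bounded interval. Repeating the argument for the second particle proves (III).

### B. Strong coupling: counting the cancellations

By Eq. (2.1), it suffices to estimate $s_\alpha(n)$ at a single time $n\gg\ln\kappa$. We do so by the moment method. Randomizing the potential to exclude accidental cancellations is in the spirit of Tsujii's work on generic suspension flows [26].

Fix $\alpha>1$ and an integer $r\ge\alpha$. For large $\kappa$, set

$$
k_*=\big\lfloor e^{\sqrt{(\ln\kappa)/2}}\big\rfloor,\qquad \ell=\lfloor c\ln k_*\rfloor,\qquad B=\lceil\ln^2\kappa\rceil,\qquad n=B\ell,
$$

with $c$ small. Then $\ln\kappa\ll n\ll k_*^{1/4}$ and $\ln n=o(\ell)$. Divide the times $1,\dots,n$ into $B$ blocks of length $\ell$.

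*Step 1: sorting orbits by stability.* Classify the orbits of each particle by the integers $\lfloor-\ln m[w_b]\rfloor$, where $w_b$ is the word in block $b$. There are at most $(C\ell)^B=e^{o(n)}$ classes. Fix a class $\mathcal A_i$ for each particle, and let $M$ be $F_n$ restricted to $\mathcal A_1\times\mathcal A_2$.

For particle $i$, the words allowed in block $b$ have weights in an interval $(p_{ib}/e,\,p_{ib}]$. Let $P_{ib}\le1$ be their total weight. By (M2),

$$
\|M\|_2^2\le e^{o(n)}\prod_{i,b}P_{ib},\qquad P_{ib}\,p_{ib}^{\alpha-1}\le e^{-(\alpha-1)\lambda_*(\alpha)\ell+o(\ell)}. \tag{4.4}
$$

*Step 2: averaging over the potential.* The trace $\|M\|_{2r}^{2r}=\mathrm{Tr}(MM^*)^r$ is an integral over points $Z_0,\dots,Z_{2r-1}$, lying alternately in $\mathcal A_1$ and $\mathcal A_2$. Put $Z_{2r}=Z_0$. For $h=1,\dots,2r$, let $d_{hj}$ be the relative position $q_1-q_2$, modulo 1, of the pair $\{Z_{h-1},Z_h\}$ at time $j$. The integrand is $\exp(i\kappa\int v\,d\varsigma)$, with

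$$
\varsigma=\sum_{h=1}^{2r}(-1)^{h+1}\sum_{j=1}^n\delta_{d_{hj}} .
$$

We view $\varsigma$ as a neutral system of $2rn$ unit charges on the circle. The average of the integrand over Eq. (1.6) has modulus

$$
\exp\Big[-\tfrac12a^2\kappa^2\sum_{k\ge1}e^{-2\ln^2k}|\hat\varsigma(k)|^2\Big].
$$

This is at most $e^{-a^2\sqrt\kappa/2}$, unless

$$
|\hat\varsigma(k)|\le\kappa^{-1/4}\quad\text{for all }|k|\le k_*. \tag{4.5}
$$

We must bound the measure of the configurations satisfying Eq. (4.5).

*Step 3: the charges pair up.* Link charges that are within $k_*^{-1/2}$ of each other, and consider a connected cluster. The function $\max[0,1-k_*^{1/2}\mathrm{dist}(q,\text{cluster})]$ equals 1 on the cluster and vanishes at all other charges. Its Fejér mean of order $k_*$ approximates it within $Ck_*^{-1/2}\ln k_*$. Under Eq. (4.5), the net charge of the cluster therefore has modulus at most

$$
Cnk_*^{-1/2}\ln k_*+2k_*\kappa^{-1/4}<1 .
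$$

Being an integer, it is zero. All charges can thus be matched in $rn$ pairs of opposite sign, with partners within $\delta=2rnk_*^{-1/2}$ of each other.

Partners have different labels $h$, because their signs differ. Discard the $n$ pairs involving $h=2r$. In each of the remaining $(r-1)n$ pairs, mark the charge with the larger label. A marked charge $(h,j)$ has $2\le h\le2r-1$. The position of $Z_h$ at time $j$ is then within $\delta$ of one of at most $2rn$ values, which are determined by $Z_0,\dots,Z_{h-1}$.

*Step 4: two positions fix a block.* Call $(h,b)$ *pinned* if block $b$ contains two marked times for $Z_h$ that are at most $\sqrt\ell$ apart. An unpinned block has at most $\sqrt\ell+1$ marked times, and a pinned one at most $\ell$. There are consequently at least $(r-1)B[1-o(1)]$ pinned pairs $(h,b)$.

The position after $d\ge1$ steps has derivative at least 1 with respect to the initial momentum, and gradient at most $e^{Cd}$. Prescribing two positions within $\delta$, at times $d\le\sqrt\ell$ apart, therefore confines the phase-space point to $e^{C\sqrt\ell}$ sets of diameter at most $\delta e^{C\sqrt\ell}$. For $c$ small, their diameters stay below $\delta_0$ throughout the block. By (M5), once $Z_0,\dots,Z_{h-1}$ are given, a pinned block of $Z_h$ can carry at most

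$$
C\ell^2(2rn)^2e^{C\sqrt\ell}=e^{o(\ell)}
$$

different words.

Now fix the set of pinned pairs, for which there are $e^{o(n)}$ choices. Integrate over $Z_{2r-1},\dots,Z_0$ in that order, using (M2). A pinned block contributes $e^{o(\ell)}p_{ib}$, and any other block contributes at most $CP_{ib}$.

Let $k_{ib}$ be the number of copies of particle $i$ that are pinned in block $b$. Since $Z_0$ and $Z_1$ are never pinned, $k_{ib}\le r-1$ and $P_{ib}^{\,r-k_{ib}}\le P_{ib}$. We obtain

$$
\mathbb E\|M\|_{2r}^{2r}\le e^{o(n)}\max_{k}\prod_{i,b}P_{ib}\,p_{ib}^{k_{ib}}, \tag{4.6}
$$

where the maximum is over $0\le k_{ib}\le r-1$ with $\sum_{i,b}k_{ib}\ge(r-1)B[1-o(1)]$. The term $e^{-a^2\sqrt\kappa/2}$ has been absorbed, since the right-hand side is at least $e^{-Cn}$.

*Step 5: interpolation.* Put $\vartheta=(\alpha-1)/(r-1)$. Hölder's inequality gives $\|M\|_{2\alpha}^{2\alpha}\le(\|M\|_2^2)^{1-\vartheta}(\|M\|_{2r}^{2r})^\vartheta$. By Jensen's inequality and Eqs. (4.4) and (4.6),

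$$
\mathbb E\|M\|_{2\alpha}^{2\alpha}\le e^{o(n)}\max_k\prod_{i,b}\big(P_{ib}\,p_{ib}^{\alpha-1}\big)^{k_{ib}/(r-1)}\le e^{-(\alpha-1)\lambda_*(\alpha)n+o(n)} .
$$

There are only $e^{o(n)}$ pairs of classes, so the triangle inequality gives the same bound for $F_n$. For each $\beta>0$, Markov's inequality then yields

$$
\mathrm{Prob}\big[s_\alpha(n)\le(\lambda_*(\alpha)-\beta)n\big]\le e^{-(\alpha-1)\beta n+o(n)} .
$$

These probabilities are summable along $\kappa=\sqrt j$, $j\in\mathbb N$. The Borel–Cantelli lemma, Eq. (2.1) and the upper bound on $\gamma_\alpha$ show that $\gamma_\alpha(\sqrt j)\to\lambda_*(\alpha)$ almost surely. Lipschitz continuity extends the limit to all real $\kappa\to\infty$.

This holds simultaneously for all rational $\alpha>1$. Finally, $\gamma_\alpha$ is nonincreasing in $\alpha$ and bounded by the continuous function $\lambda_*(\alpha)$. The limit therefore holds for every $\alpha\ge1$, including the von Neumann case. This proves (IV).

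## V. Conclusions, and what is left open

For hyperbolic kicked maps, the competition identified by Jacquod and Petitjean is described by a single Lipschitz function of the coupling for each entropy. For the purity, it starts at the golden rule value $2\Gamma$. For typical potentials it ends at the smaller order-two exponent. It does not lock onto that exponent on any interval of couplings, because orbits that separate briefly and rejoin retain some coherence.

The purity and the von Neumann entropy are not interchangeable here. When $\sigma^2>0$, the ratio of their rates diverges at weak coupling. For nonlinear maps their strong-coupling limits also differ in general, and the true Lyapunov exponent is the one seen by the von Neumann entropy.

Three questions remain. We do not know whether exceptional couplings in (III) actually occur. Statement (IV) concerns almost every potential, and does not decide the limit for a prescribed one such as a pure sine. Finally, the approach to saturation after the time $T$ involves interference between branches of the folded wavepackets, which our estimates do not control.

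## Appendix: Semiclassical theory

We prove Proposition 1, dropping the particle index when possible. All times are $O(\ln N)$. The symbol $\lesssim$ allows a power of $\ln N$. *Negligible* means smaller than every power of $1/N$; for functions, this refers to all Schwartz seminorms.

### 1. Unfolding and classical estimates

For a Schwartz function on the line, define its periodization by $(\Pi\psi)(q)=N^{-1/2}\sum_{l\in\mathbb Z}\psi(q+l)$, with $q\in N^{-1}\mathbb Z$. Because $N$ is even and $K$ is an integer, $\Pi$ intertwines the free flight, the kick and the interaction on the line with those on the torus. Poisson summation gives

$$
\langle\Pi\psi,\Pi\psi'\rangle=\sum_{l,k\in\mathbb Z}\int\overline{\psi(q)}\,\psi'(q+l)\,e^{-ikq/\hbar}\,dq. \tag{A1}
$$

The line $p=\bar p$ evolves into a graph $p=\mathcal S_t'(q)$, where $\mathcal S_t$ is the classical action. Its slope $u_t=\mathcal S_t''$ obeys

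$$
u_0=0,\qquad u_{t+1}=W''(Q_{t+1})+\frac{u_t}{1+u_t},\qquad J_{t+1}=(1+u_t)J_t. \tag{A2}
$$

Thus $c\le u_t\le C$ for $t\ge1$, the stretching $J_t$ grows exponentially, and there are no caustics.

Differentiate Eq. (A2) $k$ times with respect to the current position. The highest derivative of $u_t$ appears with the contracting coefficient $(1+u_t)^{-2-k}$. By induction on $k$, all derivatives of $u_t$ are bounded uniformly in time. The derivatives of $Q_j$ with respect to $Q_t$ are then $O(J_j/J_t)$ for $j\le t$, and those of $\ln J_t$ are bounded. The same holds during the free flights.

In particular, $\partial_x(1/J_t)=-\partial_q\ln J_t$ is bounded, so $|1/J_t(x)-1/J_t(\bar q)|\le C\nu\ln N$ on $I$. With $g=\lceil C\ln\ln N\rceil$, it follows that on $I_i$

$$
\nu_iJ_j\le C\theta^g\quad(j\le\tau_i-g),\qquad \nu_iJ_j\ge\frac{c\,\theta^{-g}}{\ln N}\quad(j\ge\tau_i+g). \tag{A3}
$$

Letting $\bar p$ vary makes $u_t$ a periodic function on phase space. We will need its gradient. By Eq. (A2),

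$$
\nabla u_t=\sum_{j=1}^t(J_j/J_t)^2\,W'''(Q_j)\,\nabla Q_j .
$$

The matrix $Df^{t-j}$ has nonnegative entries and maps $(1,u_j)$ to $(J_t/J_j)(1,u_t)$. Its norm is therefore $O(J_t/J_j)$. Its inverse has the same norm, since the determinant is 1. Hence $|\nabla Q_j|\le CJ_t/J_j$, and

$$
|\nabla u_t|\le C. \tag{A4}
$$

### 2. Propagation on the line

We use the extended WKB form of Schubert, Vallejos and Toscano [19]. Write the two-particle wavefunction as $e^{i(\mathcal S^{(1)}+\mathcal S^{(2)})/\hbar}\,b$. During a flight, the Schrödinger equation becomes $\mathcal Lb=0$, with

$$
\mathcal L=\partial_t+\sum_{i=1,2}\Big[\mathcal S^{(i)\prime}\partial_i+\tfrac12\mathcal S^{(i)\prime\prime}-\tfrac{i\hbar}2\partial_i^2\Big].
$$

A kick adds $W_i$ to $\mathcal S^{(i)}$ and multiplies $b$ by $e^{i\kappa v}$.

Let $G_t(x)$ solve $\partial_tG=\tfrac{i\hbar}{2}J_t(\bar q)^{-2}G''$, starting from the normalized initial envelope. It is a Gaussian of complex squared width $\nu^2+i\hbar\int_0^tJ_s(\bar q)^{-2}ds$. The integral is bounded and $\hbar\le\nu^2$, so $|G_t|$ has width between $\nu$ and $C\nu$. Our approximate amplitude is

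$$
b_t\big(Q_t^{(1)}(x_1),Q_t^{(2)}(x_2)\big)=F_{\lfloor t\rfloor}\big((x_1,\bar p_1),(x_2,\bar p_2)\big)\prod_i\frac{G_t^{(i)}(x_i)}{J_t^{(i)}(x_i)^{1/2}}. \tag{A5}
$$

We cut it off smoothly to $I_1\times I_2$, which causes negligible errors. The changes of variables in Eq. (A5) and the phases of $G^{(i)}_t$ are one-particle unitaries. Up to negligible errors, $b_t$ therefore has the Schmidt coefficients of $F_t$ for the measures of Proposition 1.

Put $L_i=\min[1,\nu_iJ_t(\bar q_i)]\ge\sqrt\hbar$. Call an amplitude *regular* if it satisfies two conditions:

- $\|(L_1\partial_1)^j(L_2\partial_2)^kb\|_2\lesssim1$ for all $j,k$;
- it is negligible outside any fixed neighborhood of $Q_t^{(1)}(I_1)\times Q_t^{(2)}(I_2)$.

The amplitude $b_t$ is regular, because $1/(\nu J_t)\lesssim1/L$ on $I$ and all position derivatives of $F_t$ are $\lesssim1$.

The ansatz is exact at the kicks. During a flight, the transport terms of $\mathcal Lb_t$ cancel. What remains are terms with at most one derivative on $G$, multiplied by $\hbar$, and terms containing

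$$
\hbar\,[J_t(x)^{-2}-J_t(\bar q)^{-2}]\,G''.
$$

The bracket and its scaled derivatives are $\lesssim\nu$ on $I$. Every term is thus $\hbar/\nu\le\sqrt\hbar$ times a regular amplitude.

The equation $\mathcal Lb=0$ conserves the $L^2$ norm. Commuting derivatives with $\mathcal L$ produces only derivatives of no higher order, with bounded coefficients. Duhamel's formula and Grönwall's inequality therefore show that the error made in one period is $\sqrt\hbar$ times an amplitude obeying the first regularity condition.

That error also obeys the second condition. In the free propagator integral, the phase $(q-q')^2/2+\mathcal S_t(q')$ has $q'$-derivative of modulus at least $\mathrm{dist}(q,Q_{t+1}(I))$. Away from $Q_{t+1}(I)$, each integration by parts gains a factor $\lesssim\sqrt\hbar/\mathrm{dist}$.

### 3. Folding back onto the torus

It remains to show that periodization does not disturb regular amplitudes. Let $\chi$ be a smooth cutoff, equal to 1 within $d_0/2$ of $Q_t(I)$ and zero beyond distance $d_0$, for a small constant $d_0$. Let $\Theta$ be a smooth Fourier cutoff to wavenumbers below $N^{\eta/8}/L$. On regular amplitudes, $\chi\Theta$ acts as the identity up to a negligible error. Set $E=\Pi\,e^{i\mathcal S_t/\hbar}\chi\Theta$.

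When Eq. (A1) is used to compute $E^*E$, the term $(l,k)$ has a phase with derivative $\Delta(q)/\hbar$, where

$$
\Delta(q)=\mathcal S_t'(q+l)-\mathcal S_t'(q)-k .
$$

Suppose that $(l,k)\ne0$ and that $q$ and $q+l$ lie in the support of $\chi$. The two corresponding points of the graph differ by $(l,k)+(0,\Delta)$. Pull them back to the time $t_0=\min(t,\tau_i-g)$. By Eq. (A3), they are then at most $1/2$ apart, provided $d_0$ is small.

On the other hand, the unfolded map sends points differing by a nonzero integer vector to points differing by a nonzero integer vector. The displacement $(0,\Delta)$ must therefore have grown to at least $1/2$, so that

$$
|\Delta|\ge\tfrac12\big(\sup\|Df^{t-t_0}\|\big)^{-1}.
$$

If $t_0=t$, then $|\Delta|\ge1/2$ and $L\ge\sqrt\hbar$. Otherwise $1/L\lesssim1$, and $t\le T$ gives $|\Delta|\ge N^{-1+\eta-o(1)}$. In both cases,

$$
NL|\Delta|\ge N^{\eta/2}. \tag{A6}
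$$

By Eq. (A4) and the periodicity of $u_t$, we have $|\Delta'|\le C|\Delta|$. So $\Delta$ varies by at most a bounded factor on unit intervals. Its derivatives of all orders are bounded, and interpolation then gives $|\Delta^{(j)}|\le C_jN^{\eta/8}|\Delta|$.

Each integration by parts in Eq. (A1) thus gains a factor $O(N^{\eta/4}/(NL|\Delta|))$, which is $O(N^{-\eta/4})$ by Eq. (A6). Only polynomially many $l$ contribute, and the same gain makes the sum over $k$ converge. All terms with $(l,k)\neq0$ together are negligible. In operator norm,

$$
E^*E=(\chi\Theta)^*(\chi\Theta)+\text{negligible}.
$$

Taking square roots, the moduli $|E|$ and $|\chi\Theta|$ also differ negligibly. The Schmidt coefficients of $(E_1\otimes E_2)b$ are those of $(|E_1|\otimes|E_2|)b$. Folding therefore preserves the Schmidt coefficients, and hence the norm, of every regular amplitude, up to a negligible error.

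Each one-period error consequently has norm $\lesssim\sqrt\hbar$ on the torus. By unitarity of $\mathcal U$, the $O(\ln N)$ errors add up to $\lesssim\sqrt\hbar$. Applying the folding statement once more, to $b_t$ itself, proves Proposition 1. ∎
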